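\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sq}{sq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\title[Combinatorial Steenrod squares using signs of permutations]
{Combinatorial Steenrod squares\\ using signs of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lobb-Orson-Sch\"utz proved that a certain count of cycles and directed edges
defines a second Steenrod square on the cohomology of any framed 1-flow
category. We give a short, self-contained proof of their theorem. A signed
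version of Kasteleyn's lemma on perfect matchings expresses the count through
signs of permutations, and the resulting three-term identity replaces the
calculus of local moves on which the original proof is built.
\end{abstract}

\maketitle

\section{Introduction}

A framed flow category determines a spectrum, by a construction of
Cohen-Jones-Segal \cite{CJS}. Lipshitz-Sarkar obtained their stable homotopy
refinement of Khovanov cohomology in this way \cite{LSa}, and then found a
formula for its second Steenrod square \cite{LSb}, which Jones-Lobb-Sch\"utz
extended to general framed flow categories \cite{JLS}. Only moduli spaces of
dimension at most one enter the formula. Lobb-Orson-Sch\"utz \cite{LOS}
axiomatized these data as a \emph{framed 1-flow category}, and proved that the
formula still defines a linear operation on cohomology. This does not follow
formally from the earlier work, since some framed 1-flow categories extend to no
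framed flow category \cite[Ex.~3.19]{LOS}.

This paper gives a simpler proof of the theorem of Lobb-Orson-Sch\"utz, for the
same formula and under the same hypotheses. The only outside fact that it needs
is that the sign of a permutation is multiplicative.

\subsection{Earlier proofs and related work}

We know of two earlier proofs, both in \cite[\S 3.3]{LOS}. The first introduces
nine local moves on decorated graphs and shows that they preserve the count in
the formula. For the moves which reconnect edges, this requires cases according
to how the rest of the graph joins up. The theorem is then obtained by rewriting
graphs using the moves. The second proof truncates the 1-flow category, enlarges
it to a framed flow category, and appeals to the identification of the formula
with the topological Steenrod square. Its difficulty lies in that
identification, which is taken from \cite{LSb,JLS}.

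The theorem has since been applied to odd Khovanov homology by Sch\"utz
\cite{Sch} and to link Floer homology by Tao \cite{Tao}. Johnson \cite{Joh}
studies products and duals of framed 1-flow categories, and uses naturality of
the operation from \cite{LOS} to describe it by mapping cones. For flow
categories built over a cube there are other formulas, due to Cantero Mor\'an
\cite{CM} and Rajapakse \cite{Raja}.

\subsection{Signs of permutations}

The graphs in the formula are unions of two perfect matchings $\alpha,\beta$ of
a finite set $X$ whose points carry signs $s(x)\in\Z/2$. Writing
$o(\alpha,\beta)\in\Z/2$ for the count of cycles and directed edges, we show that
\[
 o(\alpha,\beta)=\varepsilon(\alpha)+\varepsilon(\beta)+\sum_{x\in X}s(x),
\]
where $\varepsilon$ depends on one matching only. So the effect of changing
$\beta$ can be computed without knowing anything about $\alpha$, and neither
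local moves nor their case analysis are needed.

When all signs vanish, this identity is the classical lemma behind Kasteleyn's
Pfaffian method for counting dimers \cite{Kas}, see also \cite[Ch.~8]{LP}, and
our proof adapts the classical one. It is also well known that the sign of a
permutation models the first stable stem, see for example \cite[\S 3]{JO}, and a
count of inversions occurs in Rajapakse's comparison \cite{Rajb} of the formulas
of \cite{LSb} and \cite{CM}. From \cite{LOS} we keep the division of the theorem
into four claims, and the auxiliary graphs used for them. What we add is the
signed form of Kasteleyn's lemma, and a direct computation of each claim. We also
allow a cocycle to be written with repeated objects throughout, so that moduli
spaces with several points need no separate treatment.

\subsection{Plan of the paper}

Section \ref{sec:square} collects the definitions needed to state the theorem,
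which in brief reads as follows.

\medskip

{\bf Theorem \ref{thm:main}} (Lobb-Orson-Sch\"utz){\bf .}
{\sl For every framed 1-flow category $(\cC,s,f)$, the rule
$[\varphi]\mapsto[\sq^\varphi_\mu]$ is independent of all choices and gives a
linear map $\Sq^2\colon H^k(\cC;\Z/2)\to H^{k+2}(\cC;\Z/2)$.}

\medskip

The identity above is proved in Subsection \ref{subsec:parity}, and the theorem
in Subsection \ref{subsec:proof}.

\section{The combinatorial second Steenrod square}\label{sec:square}

The definitions in this section are those of \cite[\S\S 3.1--3.2]{LOS}, in
notation suited to our argument. All numerical equations are in $\Z/2$.

\subsection{Framed 1-flow categories}

\begin{definition}
A \emph{1-flow category} $\cC$ has a finite set of objects $a$, with degrees
$|a|\in\Z$. It has a finite set $\M(a,b)$ whenever $|a|=|b|+1$, and a compact
1-manifold $\M(a,c)$ whenever $|a|=|c|+2$, such that
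\[
 \partial\M(a,c)=\coprod_{|b|=|c|+1}\M(b,c)\times\M(a,b).
\]
A \emph{sign assignment} gives each point $A$ of each finite set $\M(a,b)$ a
sign $s(A)\in\Z/2$. The sign of a tuple of points is the sum of their signs, and
the two ends of every interval component of $\M(a,c)$ are required to have
different signs. A \emph{pre-framing} gives each component $K$ of each
1-manifold $\M(a,c)$ a value $f(K)\in\Z/2$.
\end{definition}

Suppose that $|a|=|d|+3$, and let $b$ and $c$ run over the objects of degrees
$|d|+2$ and $|d|+1$ respectively. The 1-manifolds
\[
 \coprod_b\M(b,d)\times\M(a,b)\qquad\text{and}\qquad
 \coprod_c\M(c,d)\times\M(a,c)
\]
both have boundary $\coprod_{b,c}\M(c,d)\times\M(b,c)\times\M(a,b)$, and gluing
them gives a closed 1-manifold denoted $\partial\M(a,d)$. It has two kinds of
component $C$. The first is the product of a point with a circle component $K$,
and for this we put $\tilde f(C)=1+f(K)$. The second is a \emph{polygon}, whose
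sides are alternately intervals $I\times\{A\}\subset\M(b,d)\times\M(a,b)$ and
$\{P\}\times J\subset\M(c,d)\times\M(a,c)$. For this we sum over the sides of
$C$ and put
\[
 \tilde f(C)=\sum_{I\times\{A\}}f(I)+\sum_{\{P\}\times J}\bigl(1+s(P)+f(J)\bigr).
\]

\begin{definition}
The triple $(\cC,s,f)$ is a \emph{framed 1-flow category} if the
\emph{compatibility condition} $\sum_C(1+\tilde f(C))=0$ holds whenever
$|a|=|d|+3$, where $C$ runs over the components of $\partial\M(a,d)$.
\end{definition}

Write $[a:b]\in\Z/2$ for the number of points in $\M(a,b)$, write $F(a,c)$ for
the sum of $f$ over all components of $\M(a,c)$, and write $N(a,d)$ for the
number of polygons in $\partial\M(a,d)$. After collecting terms, the
compatibility condition becomes
\begin{equation}\label{eq:comp}
 N(a,d)+\sum_{\{P\}\times J}\bigl(1+s(P)\bigr)
 =\sum_b[a:b]\,F(b,d)+\sum_c[c:d]\,F(a,c),
\end{equation}
where the sum on the left is over all sides of that form in $\partial\M(a,d)$.

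The cochain group $C^k(\cC;\Z/2)$ consists of the $\Z/2$-valued functions on the
objects of degree $k$, with coboundary $\delta\psi(a)=\sum_b[a:b]\,\psi(b)$. We
identify an object with its indicator function.

\begin{remark}
In \cite[\S 2.2]{Sch} and \cite{Joh} the roles of $f(K)=0$ and $f(K)=1$ are
exchanged for circles $K$, both in the compatibility condition and in the
formula for the Steenrod square. Adding $1$ to $f$ on every circle translates
between the conventions, so our proof covers both.
\end{remark}

\subsection{Matchings}

\begin{definition}\label{def:o}
A \emph{signed set} is a finite set $X$ with a function $s\colon X\to\Z/2$, and
we write $s(X)=\sum_{x\in X}s(x)$. A \emph{matching} of $X$ is a partition of
$X$ into ordered pairs. A pair $(x,y)$ is \emph{directed} if $s(x)=s(y)$.

For two matchings $\alpha,\beta$ of $X$, let $\Gamma(\alpha,\beta)$ be the graph
with vertex set $X$ and edge set $\alpha\sqcup\beta$. Its components are cycles,
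possibly of length two, whose edges alternate between $\alpha$ and $\beta$.
Choose a direction of travel around each component, and call an edge $(x,y)$
\emph{forward} if it is traversed from $x$ to $y$. Let $D(C)$ be the number of
forward directed edges in a component $C$, and put
\[
 o(\alpha,\beta)=\sum_C\bigl(1+D(C)\bigr).
\]
\end{definition}

Lemma \ref{lem:parity} will show that the directions of travel do not matter.
Note that $o$ is additive under disjoint unions, and is unchanged when a constant
is added to all signs.

\begin{example}\label{ex:square}
Let $X=\{x,x'\}\times\{y,y'\}$ be a product of signed sets with
$s(y)\neq s(y')$. Let $\alpha$ consist of the two copies of the pair $(x,x')$,
and $\beta$ of the two copies of $(y,y')$. Then $\Gamma(\alpha,\beta)$ is a
square, the edges of $\beta$ are undirected, and exactly one edge of $\alpha$ is
forward. That edge is directed precisely when $s(x)=s(x')$, so
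\[
 o(\alpha,\beta)=s(x)+s(x').
\]
\end{example}

Now fix a framed 1-flow category $(\cC,s,f)$. Let $S=(c_1,\ldots,c_l)$ be an
unordered list of objects of degree $k$, \emph{with repetitions allowed}. Put
\[
 \M(x,S)=\coprod_i\M(x,c_i),\qquad F(a,S)=\sum_iF(a,c_i),\qquad
 N(u,S)=\sum_iN(u,c_i).
\]
We call $S$ \emph{closed} if its sum $c_1+\cdots+c_l$ is a cocycle, that is, if
$\M(b,S)$ has an even number of points for each $b$ of degree $k+1$.

\begin{definition}\label{def:sq}
A \emph{boundary matching} $\mu$ for a closed list $S$ is a choice of matching
$\mu_b$ of $\M(b,S)$ for each $b$ of degree $k+1$. For $|a|=k+2$, the signed set
\[
 \partial\M(a,S)=\coprod_b\M(b,S)\times\M(a,b)
\]
then has two matchings. The first, $\iota_a$, pairs the two ends of each interval
in $\M(a,S)$. These pairs are undirected, and may be ordered arbitrarily. The
second, $\hat\mu_a$, consists of the pairs $((B,A),(B',A))$ with
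$(B,B')\in\mu_b$ and $A\in\M(a,b)$. Define $\sq^S_\mu\in C^{k+2}(\cC;\Z/2)$ by
\[
 \sq^S_\mu(a)=F(a,S)+o(\iota_a,\hat\mu_a).
\]
For a cocycle $\varphi$ we write $\sq^\varphi_\mu=\sq^S_\mu$, where $S$ is the
list without repetitions whose sum is $\varphi$.
\end{definition}

The cochain $\sq^\varphi_\mu$ is exactly that of \cite[Def.~3.12]{LOS}, written
there as $|L|+\sum_C(1+F(C)+D(C))$. In that formula $C$ runs over the components
of $\Gamma(\iota_a,\hat\mu_a)$, the term $F(C)$ is the sum of $f$ over the
intervals in $C$, and $L$ is the set of circles in $\M(a,S)$ with $f=1$. Thus
$|L|+\sum_CF(C)$ is our $F(a,S)$.

\begin{theorem}[{\cite[Thm.~3.13]{LOS}}]\label{thm:main}
Let $(\cC,s,f)$ be a framed 1-flow category. For every cocycle
$\varphi\in C^k(\cC;\Z/2)$ and every boundary matching $\mu$ for it, the cochain
$\sq^\varphi_\mu$ is a cocycle. Its cohomology class is independent of $\mu$ and
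depends only on the class of $\varphi$, and the resulting map
\[
 \Sq^2\colon H^k(\cC;\Z/2)\to H^{k+2}(\cC;\Z/2),\qquad
 [\varphi]\mapsto[\sq^\varphi_\mu],
\]
is linear.
\end{theorem}

\section{A proof using signs of permutations}\label{sec:proof}

\subsection{The parity of a matching}\label{subsec:parity}

\begin{definition}
Fix a total order on a signed set $X$. The \emph{parity} of a matching
$\alpha=\{(x_1,y_1),\ldots,(x_n,y_n)\}$ of $X$ is
\[
 \varepsilon(\alpha)=\operatorname{inv}(x_1,y_1,\ldots,x_n,y_n)
 +s(x_1)+\cdots+s(x_n)\in\Z/2,
\]
where $\operatorname{inv}$ is the number of inversions of a sequence.
\end{definition}

Exchanging two pairs is an even permutation of the sequence, so
$\varepsilon(\alpha)$ does not depend on how the pairs are numbered.

\begin{lemma}\label{lem:parity}
Any two matchings of a signed set $X$ satisfy
$o(\alpha,\beta)=\varepsilon(\alpha)+\varepsilon(\beta)+s(X)$. Hence any three
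satisfy
\begin{equation}\label{eq:triangle}
 o(\alpha,\beta)+o(\beta,\gamma)+o(\alpha,\gamma)=s(X).
\end{equation}
\end{lemma}

\begin{proof}
Fix any directions of travel on $\Gamma(\alpha,\beta)$. Reversing one pair
$(x,y)$ of $\alpha$ or $\beta$ changes both $o(\alpha,\beta)$ and
$\varepsilon(\alpha)+\varepsilon(\beta)$ by $1+s(x)+s(y)$, so we may assume that
every edge is forward. A component $C$ has an even number of edges, and the sign
changes along an even number of them. So $D(C)$ is now even, and
$o(\alpha,\beta)$ is the number of components.

Let $\sigma$ be the permutation of $X$ which moves each vertex one step forward.
It has one cycle of even length for each component, so its parity is
$o(\alpha,\beta)$. If the pairs of $\alpha$ are $(x_i,y_i)$, then those of
$\beta$ are $(\sigma x_i,\sigma y_i)$, and $\sigma x_i=y_i$. Therefore
\[
 \varepsilon(\alpha)+\varepsilon(\beta)
 =o(\alpha,\beta)+\sum_i\bigl(s(x_i)+s(y_i)\bigr)=o(\alpha,\beta)+s(X).
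\]
Adding three instances of this gives \eqref{eq:triangle}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

Throughout this subsection $u,a,b,c,d$ denote objects of degrees
$k+3,k+2,k+1,k,k-1$ respectively, and $S$ is a closed list in degree $k$.

\begin{proof}
{\bf Step 1: $\sq^S_\mu$ is a cocycle.} Fix $u$, and consider the signed set
\[
 X=\coprod_{a,b}\M(b,S)\times\M(a,b)\times\M(u,a)
\]
of vertices of the polygons in $\coprod_i\partial\M(u,c_i)$. It has three
matchings. Let $\alpha$ pair the ends of the sides
$I\times\{U\}\subset\M(a,S)\times\M(u,a)$, let $\beta$ pair the ends of the sides
$\{B\}\times J\subset\M(b,S)\times\M(u,b)$, and let $\gamma$ consist of the pairs
$((B,A,U),(B',A,U))$ with $(B,B')\in\mu_b$. We evaluate the four terms of
\eqref{eq:triangle}.
\begin{itemize}
\item The graph $\Gamma(\alpha,\gamma)$ consists of one copy of
$\Gamma(\iota_a,\hat\mu_a)$ for each $a$ and $U\in\M(u,a)$, with signs shifted by
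$s(U)$. So $o(\alpha,\gamma)=\sum_a[u:a]\,o(\iota_a,\hat\mu_a)$.
\item The graph $\Gamma(\alpha,\beta)$ consists of the polygons, and has no
directed edges. So $o(\alpha,\beta)=N(u,S)$.
\item The graph $\Gamma(\beta,\gamma)$ consists of one square with vertex set
$\{B,B'\}\times\partial J$ for each $b$, each $(B,B')\in\mu_b$ and each interval
$J\subset\M(u,b)$. By Example \ref{ex:square} this square contributes
$s(B)+s(B')$. So $o(\beta,\gamma)=\sum_{\{B\}\times J}s(B)$.
\item The two signs in each pair of $\beta$ differ. So
$s(X)=\sum_{\{B\}\times J}1$.
\end{itemize}
Applying first \eqref{eq:triangle}, and then \eqref{eq:comp} for each pair
$(u,c_i)$, we find
\begin{align*}
 \delta\sq^S_\mu(u)
 &=\sum_a[u:a]\,F(a,S)+N(u,S)+\sum_{\{B\}\times J}\bigl(1+s(B)\bigr)\\
 &=\sum_b|\M(b,S)|\,F(u,b).
\end{align*}
This is zero because $S$ is closed.

\medskip

{\bf Step 2: independence of the matching.} Let $\mu,\nu$ be boundary matchings
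for $S$, and put $h(b)=o(\mu_b,\nu_b)+s(\M(b,S))$. By \eqref{eq:triangle},
\[
 \sq^S_\mu(a)+\sq^S_\nu(a)=o(\hat\mu_a,\hat\nu_a)+s(\partial\M(a,S)).
\]
The right-hand side is a sum of contributions from the subsets
$\M(b,S)\times\{A\}$ with $A\in\M(a,b)$. Each contributes $h(b)$, since shifting
an even number of signs by $s(A)$ preserves their sum. Hence
$\sq^S_\mu+\sq^S_\nu=\delta h$, and the class $q(S)=[\sq^S_\mu]$ depends only on
$S$.

\medskip

{\bf Step 3: additivity.} For closed lists $S$ and $S'$, the union of their
boundary matchings is a boundary matching for the concatenation $S\sqcup S'$.
Computing with it gives $q(S\sqcup S')=q(S)+q(S')$.

For any $c$ the list $(c,c)$ is closed. Match the first copy of each point of
$\M(b,c)$ with its second copy, in this order. Then $F(a,(c,c))=2F(a,c)=0$, and
$\Gamma(\iota_a,\hat\mu_a)$ consists of one square for each interval of
$\M(a,c)$. The two copies of a point have the same sign, so each square
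contributes $0$ by Example \ref{ex:square}. Thus $q((c,c))=0$.

We may therefore delete repeated objects from a closed list two at a time, which
shows that $q(S)=[\sq^\varphi_\mu]$ for \emph{every} list $S$ whose sum is the
cocycle $\varphi$. In particular $\varphi\mapsto[\sq^\varphi_\mu]$ is linear on
cocycles.

\medskip

{\bf Step 4: coboundaries.} The cochains $\delta d$ span the coboundaries, so it
remains to find, for each $d$, one list $S$ with sum $\delta d$ and $q(S)=0$. Let
$S$ contain each $c$ once for every point $P\in\M(c,d)$. As a set,
\[
 \M(b,S)=\coprod_c\M(c,d)\times\M(b,c)=\partial\M(b,d),
\]
but in $\M(b,S)$ the point $(P,B)$ is a copy of $B$ and has sign $s(B)$. Call a
tuple beginning with $P$ \emph{white} if $s(P)=0$, and \emph{black} otherwise.
Call an interval white if both its ends are white, and let $w(b)$ be the number
of white intervals in $\M(b,d)$.

Let $\mu_b$ pair the ends $(P,B)$ and $(P',B')$ of each interval of $\M(b,d)$.
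Since $s(P)+s(B)+s(P')+s(B')=1$, this pair is directed exactly when its ends
have different colours, and in that case we put the white end first. The graph
$\Gamma(\iota_a,\hat\mu_a)$ is now the union of the polygons of
$\partial\M(a,d)$, with the sides $\{P\}\times J$ coming from $\iota_a$ and the
sides $I\times\{A\}$ from $\hat\mu_a$.

Travel around the polygons, and count in two ways the sides $I\times\{A\}$ which
are entered at a white vertex. They are the sides which follow a side
$\{P\}\times J$ with $s(P)=0$. They are also the white sides $I\times\{A\}$
together with the forward directed ones. Hence
\[
 \sum_{\{P\}\times J}\bigl(1+s(P)\bigr)=\sum_b[a:b]\,w(b)+\sum_CD(C).
\]
Combining this with \eqref{eq:comp} gives
\[
 \sq^S_\mu(a)=\sum_c[c:d]\,F(a,c)+N(a,d)+\sum_CD(C)
 =\sum_b[a:b]\bigl(F(b,d)+w(b)\bigr).
\]
So $\sq^S_\mu$ is the coboundary of $b\mapsto F(b,d)+w(b)$, and $q(S)=0$.
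\end{proof}

\begin{remark}
If $\cC$ is the restriction of a framed flow category, then $\Sq^2$ is the
topological second Steenrod square of the associated spectrum, by
\cite{LSb,JLS}. That comparison is a separate result from
Theorem \ref{thm:main}, and we have neither used nor reproved it.
\end{remark}

\end{document}
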